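\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\zA}{\zeta^{(2)}_{\cA}}
\newcommand{\zS}{\zeta^{(2)}_{\cS}}

\title[A binomial sum formula in level two]
{Finite multiple zeta values of level two satisfy a binomial sum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a refinement of the weighted sum formula conjectured by Kaneko,
Murakami and Yoshihara for finite multiple zeta values of level two,
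together with its real counterpart.
\end{abstract}
\maketitle

\section{Introduction}

Masanobu Kaneko, Takuya Murakami and Amane Yoshihara \cite{KMY} studied a
level two version $\zA(\bk)$ of the finite multiple zeta values of Kaneko
and Zagier \cite{KZ}. It is obtained by stopping the multiple harmonic sum
modulo $p$ at $(p-1)/2$. They proved several sum formulas for these values
and conjectured a weighted one: for $r\ge 1$ and $0\le a\le r$,
\begin{equation}\label{eq:conj}
\sum_{\substack{k_1,\ldots,k_r\in\{1,2\}\\ \#\{i\,|\,k_i=2\}=a}}
\Bigl((-1)^{\#\{i\,|\,i\text{ odd},\ k_i=2\}}\,2^a-1\Bigr)\,
\zA(k_1,\ldots,k_r)=0.
\end{equation}
We prove this conjecture in Corollary \ref{cor:conj}. We know of no earlier
proof.

The conjecture follows from a finer statement, Theorem \ref{thm:main}. Sort
the indices in \eqref{eq:conj} by the number $j$ of entries $2$ that have an
odd number of entries $1$ on their left. Then the class $j$ contributes
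exactly the fraction
$$
\frac{1}{4^a}\binom{2a+1}{2j}
$$
of the unweighted sum. This is a congruence for every odd prime, with no
condition on the weight. It evaluates the sum over each class in terms of
Bernoulli numbers and the Fermat quotient of $2$. Sums with a single entry
$1$ among the entries $2$ have been treated before (see Hessami Pilehrood,
Hessami Pilehrood and Tauraso \cite{HHT}, and \cite{KMY}), and we claim no
novelty for indices with at most one entry $1$.

The correspondence of Kaneko and Zagier predicts the same formula, modulo
$\pi^2$, for certain real numbers $\zS(\bk)$. Theorem \ref{thm:real}
confirms this and determines all the terms divisible by $\pi^2$.

To prove the two theorems we write the generating function of the class sums
as a product of $2\times 2$ matrices. Proposition \ref{prop:key} gives two
explicit solutions of the associated difference equation, one on the integers
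and one on the half-integers. The first is a sum with coefficients
$\binom{2n+1}{2j}$, so only one of its terms survives modulo $p$ when
$2n+1=p$. The real formula is obtained by pairing the two solutions at
infinity.

The solutions are coefficients of products of two Gauss hypergeometric
series, as in the classical formulas of Orr \cite[Chapter X]{Bailey}. We
verify them directly. In level one, Maesaka and Ono \cite{MO} recently used a
hypergeometric evaluation of a generating function to prove a conjecture of
Kaneko and its real analogue. The dimension and basis conjectures of
\cite{KMY} are not addressed here.

\section{Notation}

\subsection{Indices with entries $1$ and $2$}
An index is a finite, possibly empty, sequence $\bk=(k_1,\ldots,k_r)$ of
positive integers. For integers $a,b\ge 0$, let $I(a,b)$ be the set of
indices consisting of $a$ entries $2$ and $b$ entries $1$. For
$0\le j\le a$, let $I(a,b;j)\subset I(a,b)$ be the set of indices in which
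exactly $j$ of the entries $2$ have an odd number of entries $1$ on their
left. For instance,
$$
I(2,2;1)=\{(2,1,2,1),\ (1,2,1,2)\},\qquad I(2,2;2)=\{(1,2,2,1)\}.
$$

\subsection{Harmonic sums along a sequence}
For a sequence $\nu=(\nu_1,\ldots,\nu_L)$ of non-zero rational numbers, put
$$
H_\nu(\bk)=\sum_{1\le i_1<\cdots<i_r\le L}
\frac{1}{\nu_{i_1}^{k_1}\cdots\nu_{i_r}^{k_r}},
\qquad H_\nu(\emptyset)=1,
$$
and
$$
T_\nu(a,b)=\sum_{\bk\in I(a,b)}H_\nu(\bk),\qquad
T_\nu(a,b;j)=\sum_{\bk\in I(a,b;j)}H_\nu(\bk).
$$

\subsection{Finite multiple zeta values of level two}
For an odd prime $p$, put $\nu(p)=(1,2,\ldots,(p-1)/2)$. The finite multiple
zeta value of level two is
$$
\zA(\bk)=\bigl(H_{\nu(p)}(\bk)\bmod p\bigr)_p\ \in\
\cA=\Bigl(\prod_p\F_p\Bigr)\Big/\Bigl(\bigoplus_p\F_p\Bigr).
$$
We define $T_\cA(a,b)$ and $T_\cA(a,b;j)$ by using $\zA$ in place of $H_\nu$.

\subsection{Their real counterparts}\label{sec:real}
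Since $(p-1)/2\equiv-1/2 \pmod p$, Kontsevich's description of the symmetric
multiple zeta values (see \cite{KZ}) leads to the sequences
$$
\nu[L]=\bigl(1,2,\ldots,L,\ -L+\tfrac12,\ldots,-\tfrac32,-\tfrac12\bigr).
$$
We set
$$
\zS(\bk)=\lim_{L\to\infty}H_{\nu[L]}(\bk).
$$
To see that the limit exists, note that $\nu[L+1]$ is obtained from $\nu[L]$
by inserting the two adjacent entries $L+1$ and $-L-\frac12$. The new terms
that involve just one of these entries, with exponent $1$, combine in pairs
and produce the factor $(L+1)^{-1}-(L+\frac12)^{-1}=O(L^{-2})$. Every other
new term already contains a factor $O(L^{-2})$. Hence
$$
H_{\nu[L+1]}(\bk)-H_{\nu[L]}(\bk)=O(L^{-2}\log^r L).
$$
We define $T_\cS(a,b)$ and $T_\cS(a,b;j)$ by using $\zS$ in place of $H_\nu$.

\subsection{Generating functions}
Let $X,\lambda,\mu$ be variables. Throughout the article we write
$$
u=\frac{\lambda+\mu}{2},\qquad v=\frac{\lambda-\mu}{2},\qquad
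U=u^2,\qquad V=v^2.
$$
For $\bullet=\nu$, $\cA$ or $\cS$, put
\begin{align*}
F_\bullet&=\sum_{a,b\ge0}\ \sum_{j=0}^a T_\bullet(a,b;j)\,X^b
\bigl(\lambda^{2a-2j+1}\mu^{2j}+\lambda^{2j}\mu^{2a-2j+1}\bigr),\\
G_\bullet&=\sum_{a,b\ge0}T_\bullet(a,b)\,X^bU^a.
\end{align*}
Thus
\begin{equation}\label{eq:G}
G_\nu=\prod_{i=1}^L\Bigl(1+\frac{X}{\nu_i}+\frac{U}{\nu_i^2}\Bigr).
\end{equation}
We have $2uU^a=4^{-a}(\lambda+\mu)^{2a+1}$. Therefore the coefficients of
$X^b\lambda^{2a-2j+1}\mu^{2j}$ in $F_\bullet$ and in $2uG_\bullet$ are,
respectively,
\begin{equation}\label{eq:coeff}
T_\bullet(a,b;j)\qquad\text{and}\qquad
\frac{1}{4^a}\binom{2a+1}{2j}T_\bullet(a,b).
\end{equation}

\section{A key proposition}

\subsection{Notation}
Put
$$
A(n)=n^2+Xn+U,\qquad B(n)=n^2-Xn+V,
$$
$$
N(n)=\begin{pmatrix}A(n)+V&2V\\ 2U&B(n)+U\end{pmatrix}.
$$
For $i\in\frac12\Z$ we define polynomials $P_i$ ($i\ge-\frac12$) and
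$\hat P_i$ ($i\ge0$) by $P_{-1/2}=P_0=\hat P_0=1$ and
$$
P_i=A(i)P_{i-1},\qquad \hat P_i=UP_{i-1}\qquad (i\ge\tfrac12).
$$
For an integer $j\ge0$ we put
$$
Q_j=B(1)B(2)\cdots B(j),\qquad \hat Q_j=B(0)B(1)\cdots B(j-1).
$$
Finally, for $n\in\frac12\Z$ with $n\ge-\frac12$, let
\begin{align*}
S_n&=\sum_{0\le j\le n+\frac12}\binom{2n+1}{2j}P_{n-j}\,\hat Q_j,\\
D_n&=\sum_{0\le j\le n}\binom{2n+1}{2j+1}\hat P_{n-j}\,Q_j,
\end{align*}
where $j$ runs over integers. In particular,
\begin{equation}\label{eq:init}
(S_0,D_0)=(1,1),\qquad (S_{-1/2},D_{-1/2})=(1,0).
\end{equation}

\subsection{Proposition}

\begin{prop}\label{prop:key}
For every $n\in\frac12\Z$ with $n\ge\frac12$, we have
$$
\begin{pmatrix}S_n\\ D_n\end{pmatrix}
=N(n)\begin{pmatrix}S_{n-1}\\ D_{n-1}\end{pmatrix}.
$$
\end{prop}

The proof is given in the next section. The following lemma links the
matrices $N(n)$ to harmonic sums.

\begin{lem}\label{lem:matrix}
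For any sequence $\nu=(\nu_1,\ldots,\nu_L)$ of non-zero rational numbers,
$$
F_\nu=\frac{2u}{(\nu_1\cdots\nu_L)^2}
\begin{pmatrix}1&0\end{pmatrix}N(\nu_L)\cdots N(\nu_1)
\begin{pmatrix}1\\1\end{pmatrix}.
$$
\end{lem}

\begin{proof}
Put
$$
M_1=\begin{pmatrix}0&X\\X&0\end{pmatrix},\qquad
M_2=\begin{pmatrix}\lambda^2&0\\0&\mu^2\end{pmatrix},\qquad
M(n)=1+\frac{M_1}{n}+\frac{M_2}{n^2}.
$$
Then
$M(\nu_L)\cdots M(\nu_1)=\sum_{\bk}H_\nu(\bk)\,M_{k_r}\cdots M_{k_1}$,
where $\bk$ runs over the indices with entries in $\{1,2\}$. The matrix $M_1$
exchanges the two coordinate axes and $M_2$ preserves them. So for
$\bk\in I(a,b;j)$ the column sums of $M_{k_r}\cdots M_{k_1}$ are
$X^b\lambda^{2a-2j}\mu^{2j}$ and $X^b\lambda^{2j}\mu^{2a-2j}$. This gives
$$
F_\nu=\begin{pmatrix}1&1\end{pmatrix}M(\nu_L)\cdots M(\nu_1)
\begin{pmatrix}\lambda\\ \mu\end{pmatrix}.
$$
Let $C=\left(\begin{smallmatrix}u&v\\u&-v\end{smallmatrix}\right)$. From
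$\lambda^2+\mu^2=2(U+V)$ and $\lambda^2-\mu^2=4uv$ we get
$n^2M(n)C=CN(n)$. The lemma follows, because
$C\,{}^t(1,1)={}^t(\lambda,\mu)$ and $(1,1)\,C=(2u,0)$.
\end{proof}

\section{A proof of Proposition \ref{prop:key}}

A binomial coefficient $\binom{m}{l}$ is understood to be zero unless
$0\le l\le m$. The definitions give
\begin{equation}\label{eq:rec}
\begin{aligned}
P_{i+1}&=A(i+1)P_i,&\quad \hat P_{i+1}&=A(i)\hat P_i,&\quad
\hat P_{i+1}&=UP_i,\\
Q_{j+1}&=B(j+1)Q_j,& \hat Q_{j+1}&=B(j)\hat Q_j,&
\hat Q_{j+1}&=VQ_j
\end{aligned}
\end{equation}
whenever both sides are defined. Since $U=A(i)-i(i+X)$ and $V=B(j)-j(j-X)$,
we also have, for $i,j\ge0$,
\begin{equation}\label{eq:hat}
\hat P_i=P_i-i(i+X)P_{i-1},\qquad \hat Q_j=Q_j-j(j-X)Q_{j-1}.
\end{equation}
Here the last term is omitted when $i=0$, respectively $j=0$. In the two steps
below, $n$ is fixed and $i$ stands for $n-1-j$.

\subsection{Step 1}
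We show that $S_n=(A(n)+V)S_{n-1}+2VD_{n-1}$. Write $e_{s,t}=P_s\hat Q_t$.
From the identity
$$
A(n)+V=A(i+1)+B(j)+2j(i+1+X)
$$
and \eqref{eq:rec}, we obtain
$$
(A(n)+V)S_{n-1}=\sum_j\binom{2n-1}{2j}
\bigl(e_{i+1,j}+e_{i,j+1}+2j(i+1+X)\,e_{i,j}\bigr).
$$
By \eqref{eq:rec} and \eqref{eq:hat},
$$
2VD_{n-1}=2\sum_j\binom{2n-1}{2j+1}
\bigl(e_{i,j+1}-i(i+X)\,e_{i-1,j+1}\bigr).
$$
Add these two expressions. The term $e_{i,j}$, whose subscripts have sum
$n-1$, receives the coefficient
$$
2(i+1+X)\left(j\binom{2n-1}{2j}-(i+1)\binom{2n-1}{2j-1}\right).
$$
It vanishes because $2j\binom{2n-1}{2j}=(2n-2j)\binom{2n-1}{2j-1}$ and
$n-j=i+1$. The term $e_{n-j,j}$ receives the coefficient
$$
\binom{2n-1}{2j}+2\binom{2n-1}{2j-1}+\binom{2n-1}{2j-2}=\binom{2n+1}{2j}.
$$
Hence the total is $S_n$.

\subsection{Step 2}
We show that $D_n=2US_{n-1}+(B(n)+U)D_{n-1}$. Write $f_{s,t}=\hat P_sQ_t$.
Using
$$
B(n)+U=A(i)+B(j+1)+2i(j+1-X)
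$$
together with \eqref{eq:rec} and \eqref{eq:hat}, we obtain
\begin{align*}
(B(n)+U)D_{n-1}&=\sum_j\binom{2n-1}{2j+1}
\bigl(f_{i+1,j}+f_{i,j+1}+2i(j+1-X)\,f_{i,j}\bigr),\\
2US_{n-1}&=2\sum_j\binom{2n-1}{2j}
\bigl(f_{i+1,j}-j(j-X)\,f_{i+1,j-1}\bigr).
\end{align*}
In the sum of these expressions, $f_{i,j}$ receives the coefficient
$$
2(j+1-X)\left(i\binom{2n-1}{2j+1}-(j+1)\binom{2n-1}{2j+2}\right)=0,
$$
and $f_{n-j,j}$ receives the coefficient
$$
\binom{2n-1}{2j+1}+2\binom{2n-1}{2j}+\binom{2n-1}{2j-1}=\binom{2n+1}{2j+1}.
$$
Hence the total is $D_n$, and Proposition \ref{prop:key} is proved. \qed

\section{The main result}

\begin{thm}\label{thm:main}
Let $a,b\ge0$ and $0\le j\le a$. For every odd prime $p$ we have
$$
T_{\nu(p)}(a,b;j)\equiv\frac{1}{4^a}\binom{2a+1}{2j}\,T_{\nu(p)}(a,b)
\pmod p .
$$
In particular,
$$
\sum_{\bk\in I(a,b;j)}\zA(\bk)
=\frac{1}{4^a}\binom{2a+1}{2j}\sum_{\bk\in I(a,b)}\zA(\bk).
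$$
\end{thm}

\begin{proof}
Put $m=(p-1)/2$. Lemma \ref{lem:matrix}, Proposition \ref{prop:key} and
\eqref{eq:init} give the identity
$$
F_{\nu(p)}=\frac{2u\,S_m}{m!^2}
=\frac{2u}{m!^2}\sum_{l=0}^m\binom{p}{2l}P_{m-l}\,\hat Q_l
$$
in $\Z_{(p)}[X,\lambda,\mu]$. The prime $p$ divides $\binom{p}{2l}$ for
$1\le l\le m$, and $P_m/m!^2=G_{\nu(p)}$ by \eqref{eq:G}. Hence
$F_{\nu(p)}\equiv 2uG_{\nu(p)}\pmod p$. Now compare the coefficients
\eqref{eq:coeff}.
\end{proof}

\begin{cor}\label{cor:conj}
The conjecture \eqref{eq:conj} is true for all $r\ge1$ and $0\le a\le r$.
\end{cor}

\begin{proof}
Put $b=r-a$. For $\bk\in I(a,b)$, let $\varepsilon(\bk)$ be the sign in
\eqref{eq:conj}. It equals $(-1)^s$, where $s$ is the sum of the positions of
the entries $2$. The position of the $l$-th entry $2$ is $l$ plus the number
of entries $1$ on its left. Therefore
$$
\varepsilon(\bk)=(-1)^{a(a+1)/2+j}\qquad\text{for }\bk\in I(a,b;j).
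$$
Moreover,
$$
\sum_{j=0}^a(-1)^j\binom{2a+1}{2j}
=\operatorname{Re}\bigl((1+\sqrt{-1})^{2a+1}\bigr)=(-1)^{a(a+1)/2}\,2^a.
$$
Theorem \ref{thm:main} now gives
$\sum_{\bk\in I(a,b)}\varepsilon(\bk)\zA(\bk)=2^{-a}\,T_\cA(a,b)$, which is
\eqref{eq:conj}.
\end{proof}

\begin{rmk}\label{rmk:eval}
The right hand side in Theorem \ref{thm:main} is explicit. Write
$X=\alpha+\beta$ and $U=\alpha\beta$. By \eqref{eq:G}, we have
$$
G_\bullet=\exp\Bigl(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,
\zeta^{(2)}_\bullet(k)\,(\alpha^k+\beta^k)\Bigr)
\qquad(\bullet=\cA,\cS).
$$
The values $z_k=\zA(k)$ are classical (see \cite{KMY}). They vanish for even
$k$, and
$$
z_1=\Bigl(\frac{2-2^p}{p}\Bigr)_p,\qquad
z_k=\Bigl((2-2^k)\frac{B_{p-k}}{k}\Bigr)_p\quad(k\ge3\text{ odd}),
$$
where $B_{p-k}$ is the Bernoulli number. On the real side,
$\zS(1)=-2\log2$ and $\zS(k)=\bigl(1+(-1)^k(2^k-1)\bigr)\zeta(k)$ for
$k\ge2$.
\end{rmk}

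\begin{exam}
For $a=b=2$ we have $T_\cA(2,2)=z_1z_5+\frac12z_3^2$. The single relation
\eqref{eq:conj} is refined to
\begin{align*}
\zA(2,2,1,1)+\zA(2,1,1,2)+\zA(1,1,2,2)&=\tfrac1{16}\,T_\cA(2,2),\\
\zA(2,1,2,1)+\zA(1,2,1,2)&=\tfrac{10}{16}\,T_\cA(2,2),\\
\zA(1,2,2,1)&=\tfrac5{16}\,T_\cA(2,2).
\end{align*}
\end{exam}

\subsection{A real variant of Theorem \ref{thm:main}}

\begin{thm}\label{thm:real}
In $\R[[X,\lambda,\mu]]$ we have
\begin{equation}\label{eq:real}
F_\cS=2uG_\cS\cdot
\frac{\cos\bigl(\pi\sqrt{X^2-(\lambda-\mu)^2}\bigr)}{\cos\pi X}.
\end{equation}
Consequently, for $a,b\ge0$ and $0\le j\le a$,
$$
\sum_{\bk\in I(a,b;j)}\zS(\bk)
\equiv\frac{1}{4^a}\binom{2a+1}{2j}\sum_{\bk\in I(a,b)}\zS(\bk)
$$
modulo $\pi^2\,\Q[\pi^2,\log2,\zeta(3),\zeta(5),\ldots]$.
\end{thm}

The quotient of cosines lies in $1+\pi^2\Q[\pi^2][[X,\lambda,\mu]]$. So the
second assertion follows from the first by \eqref{eq:coeff} and Remark
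\ref{rmk:eval}. It remains to prove \eqref{eq:real}.

\subsection{Preliminaries for the proof of Theorem \ref{thm:real}}
We now regard $X,\lambda,\mu$ as complex numbers and factor
$$
A(n)=(n+\alpha)(n+\beta),\qquad B(n)=(n-\gamma)(n-\delta).
$$
Thus $\alpha+\beta=\gamma+\delta=X$, $\alpha\beta=U$ and $\gamma\delta=V$.
Fix a neighborhood of the origin on which $\alpha,\beta,\gamma,\delta$ have
absolute value at most $1/100$. All estimates below are uniform on this
neighborhood. Put
$$
g_\pm(c)=\Gamma(c\pm\alpha)\Gamma(c\pm\beta),\qquad
h_\pm(c)=\Gamma(c\pm\gamma)\Gamma(c\pm\delta),
$$
and $(c)_l=c(c+1)\cdots(c+l-1)$. For an integer $L\ge 1$, the polynomial
$D_{L-1/2}$ is divisible by $U$.

\begin{lem}\label{lem:asymp}
As the integer $L$ tends to infinity, we have
\begin{align*}
L^{-X}\frac{S_L}{L!^2}&\to
\frac{\pi^{1/2}\,\Gamma(\frac12+X)}{g_+(1)\,h_+(\frac12)},&
L^{X}\frac{D_L}{L!^2}&\to
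\frac{\pi^{1/2}\,\Gamma(\frac12-X)}{g_-(\frac12)\,h_-(1)},\\
L^{-X}\frac{S_{L-1/2}}{(\frac12)_L^2}&\to
\frac{\pi^{3/2}\,\Gamma(\frac12+X)}{g_+(\frac12)\,h_+(\frac12)},&
L^{X}\frac{D_{L-1/2}}{U\,(\frac12)_L^2}&\to
\frac{\pi^{3/2}\,\Gamma(\frac12-X)}{g_-(1)\,h_-(1)}.
\end{align*}
\end{lem}

\begin{proof}
Write $t_l(x,y;z)=(x)_l(y)_l/((z)_l\,l!)$. Stirling's formula and Gauss's
theorem \cite[\S1.3]{Bailey} give
\begin{align}
t_l(x,y;z)&=l^{\,x+y-z-1}
\Bigl(\frac{\Gamma(z)}{\Gamma(x)\Gamma(y)}+O(l^{-1})\Bigr),
\label{eq:stirling}\\
\sum_{l\ge0}t_l(x,y;z)&=
\frac{\Gamma(z)\Gamma(z-x-y)}{\Gamma(z-x)\Gamma(z-y)}
\qquad(\operatorname{Re}(z-x-y)>0).\label{eq:gauss}
\end{align}
Using $(2l)!=4^l(\frac12)_l\,l!$ and $(2l+1)!=4^l(\frac32)_l\,l!$, we rewrite
the definitions of $S_n$ and $D_n$ as
\begin{align*}
\frac{4^LS_L}{(2L+1)!}&=\sum_{l=0}^L
t_{L-l}(1+\alpha,1+\beta;\tfrac32)\ t_l(-\gamma,-\delta;\tfrac12),\\
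\frac{4^LD_L}{(2L+1)!}&=\sum_{l=0}^L
t_{L-l}(1-\gamma,1-\delta;\tfrac32)\ t_l(\alpha,\beta;\tfrac12),\\
\frac{4^LS_{L-1/2}}{(2L)!}&=\sum_{l=0}^L
t_{L-l}(\tfrac12+\alpha,\tfrac12+\beta;\tfrac12)\
t_l(-\gamma,-\delta;\tfrac12),\\
\frac{4^LD_{L-1/2}}{U\,(2L)!}&=4\sum_{l=0}^{L-1}
t_{L-1-l}(1-\gamma,1-\delta;\tfrac32)\
t_l(\tfrac12+\alpha,\tfrac12+\beta;\tfrac32).
\end{align*}

In each of these sums, the first factor has exponent $\kappa=-\frac12\pm X$
in \eqref{eq:stirling}, and the second factor is $O((l+1)^{-3/2+1/50})$. The
terms with $l>L/2$ therefore contribute $O(L^{-24/25})$, which is
$o(|L^\kappa|)$. After division by $L^\kappa$, the terms with $l\le L/2$ are
dominated by a fixed convergent series. Hence each sum, divided by $L^\kappa$,
tends to the constant $\Gamma(z)/(\Gamma(x)\Gamma(y))$ of its first factor
multiplied by the series \eqref{eq:gauss} of its second factor. The four
limits now follow from
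$$
\frac{(2L+1)!}{4^L\,L!^2}\sim2\sqrt{L/\pi},\qquad
\frac{(2L)!}{4^L\,(\frac12)_L^2}\sim\sqrt{\pi L}.
\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}

\begin{proof}
Let $f\mapsto f^-$ denote the substitution $X\mapsto-X$. It changes the signs
of $\alpha,\beta,\gamma,\delta$, and $N(-n)=N(n)^-$. With
$J=\operatorname{diag}(U,V)$ we have ${}^tN(n)\,J=JN(n)$. Transposing the
half-integer case of Proposition \ref{prop:key} and using \eqref{eq:init}, we
obtain
$$
\begin{pmatrix}1&0\end{pmatrix}
N(-\tfrac12)N(-\tfrac32)\cdots N(-L+\tfrac12)
=\Bigl(S^-_{L-1/2},\ \frac VU\,D^-_{L-1/2}\Bigr).
$$
Together with Lemma \ref{lem:matrix} and the integer case of the proposition,
this gives
$$
F_{\nu[L]}=\frac{2u}{L!^2\,(\frac12)_L^2}
\Bigl(S^-_{L-1/2}\,S_L+\frac VU\,D^-_{L-1/2}\,D_L\Bigr).
$$

We apply Lemma \ref{lem:asymp}. The powers $L^{\pm X}$ cancel in both
products, so
$$
\lim_{L\to\infty}F_{\nu[L]}
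=2u\,\frac{\pi^2\,\Gamma(\frac12+X)\Gamma(\frac12-X)}{g_+(1)\,g_-(\frac12)}
\left(\frac{1}{h_+(\frac12)h_-(\frac12)}
+\frac{\gamma\delta}{h_+(1)h_-(1)}\right).
$$
By the reflection formula,
$\Gamma(\frac12+X)\Gamma(\frac12-X)=\pi/\cos\pi X$, and the expression in
parentheses is
$$
\frac{\cos\pi\gamma\,\cos\pi\delta+\sin\pi\gamma\,\sin\pi\delta}{\pi^2}
=\frac{\cos\pi(\gamma-\delta)}{\pi^2}.
$$
On the other hand, \eqref{eq:G} gives
$$
G_{\nu[L]}=\frac{(1+\alpha)_L(1+\beta)_L}{L!^2}\cdot
\frac{(\frac12-\alpha)_L(\frac12-\beta)_L}{(\frac12)_L^2}
\ \longrightarrow\ \frac{\pi}{g_+(1)\,g_-(\frac12)}.
$$
Therefore
$$
\lim_{L\to\infty}F_{\nu[L]}
=2u\,\frac{\cos\pi(\gamma-\delta)}{\cos\pi X}\,\lim_{L\to\infty}G_{\nu[L]}.
$$

Both limits are uniform near the origin. Their Taylor coefficients are
therefore the limits of the Taylor coefficients, so their Taylor series are
$F_\cS$ and $G_\cS$ by \S\ref{sec:real}. Since
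$(\gamma-\delta)^2=X^2-4V=X^2-(\lambda-\mu)^2$, this proves \eqref{eq:real}.
\end{proof}

\end{document}
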